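\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ty}[1]{\textsf{#1}}

\begin{document}

\title[Projective models and Golay codes]
{Projective models of a supersingular $K3$ surface in characteristic $5$ and the Golay codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J28, 14G17, 11H56}

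\begin{abstract}
The Fermat sextic double plane $X$ in characteristic $5$ is the supersingular $K3$ surface with Artin invariant $1$. Shimada found by computer that $X$ has $146{,}945{,}851$ polarizations of degree $2$ meeting the Fermat polarization in degree at most $5$, and that they give $65$ projective models. We prove this by hand, by identifying the models with triples of vectors in three Niemeier lattices. For each model we also obtain the singularities, the order of the automorphism group, the Galois conjugate and the number of polarizations. We do not recompute the sample coordinates and equations printed in Shimada's list.
\end{abstract}

\maketitle

\section{Introduction}

A $K3$ surface in characteristic $p$ is \emph{supersingular} if its N\'eron--Severi lattice has rank $22$. The discriminant of this lattice is then $-p^{2\sigma}$, and $\sigma$ is the \emph{Artin invariant}~\cite{Artin}. Over an algebraically closed field of characteristic $5$ there is just one such surface with $\sigma=1$~\cite{Ogus1,Ogus2}, namely the double plane
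$$X\;:\;w^2=x^6+y^6+z^6 .$$
The aim of this paper is to classify its projective models of degree $2$ near this one without using a computer.

We write $S$ for the N\'eron--Severi lattice of $X$, and $h_F\in S$ for the pull-back of the class of a line. A \emph{polarization of degree $2$} is a class $h\in S$ with $\ip hh=2$ whose linear system is non-empty and free of fixed components. It presents $X$ as the minimal resolution of a double plane with a sextic branch curve $B_h$. Two polarizations are \emph{projectively equivalent} if these double planes are isomorphic, that is, if they lie in one $\Aut(X)$-orbit. The stabilizer $\Aut(X,h)$ is an extension of the projective automorphism group of $B_h$ by the covering involution. For $h=h_F$ the latter group is $\mathrm{PGU}_3(\F_{25})$, of order $378000$. The Frobenius of $\F_{25}/\F_5$ induces an isometry $v\mapsto\bar v$ of $S$.

\begin{theorem}[Shimada~\cite{Shimada}]\label{thm:main}
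There are exactly $146{,}945{,}851$ polarizations $h$ of degree $2$ on $X$ with $\ip h{h_F}\le5$. They fall into $65$ projective equivalence classes $\E_0,\dots,\E_{64}$, whose invariants are as listed in Section~\ref{sec:list}.
\end{theorem}

The list gives the following items for each class $\E$.
\begin{itemize}
\item The $ADE$-type $\mathrm{RT}$ of the singularities of $B_h$.
\item The order $|\aut|$ of the projective automorphism group of $B_h$.
\item The number $|\E|$ of its elements.
\item The conjugate class $\overline\E$.
\item Combinatorial data that specify $\E$, from which the pair $(S,h)$ is recovered by~\eqref{eq:S}.
\end{itemize}
The first four items are all the coordinate-free entries of the list in~\cite{Shimada}. That list also prints a sample vector in a chosen basis of $S$, and an equation of $B_h$ in chosen coordinates. Our last item takes their place, and \emph{our argument does not verify those printed vectors and polynomials}.

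The proof in~\cite{Shimada} enumerates about $2\times10^8$ lattice vectors and sorts them into orbits. It then tests each orbit for nefness, computes $232$ sextics by Gr\"obner bases, and compares them. We replace this by three observations.
(i) Projective models of degree $2$ correspond to triples of vectors of norm $4$ with mutual products $-1$ in Niemeier lattices, and the Fermat model corresponds to the Leech lattice.
(ii) The bound $\ip h{h_F}\le5$ bounds the Coxeter number by $3$. This leaves only the Leech lattice and the lattices of the two Golay codes.
(iii) Instead of counting the polarizations near $h_F$, one can fix $h$ and count the Fermat polarizations near $h$. For $\E\ne\E_0$ there are at most $178$ of them.

Several of the ideas come from earlier work. Gluing into Niemeier lattices is Kneser's method, which Nishiyama~\cite{Nishiyama} applied to $K3$ surfaces. Degtyarev~\cite{Degtyarev} traded a polarization of degree $2$ for a vector of norm $6$ in a Niemeier lattice; this is our vector $s$. The closest work is that of Katsura, Kond\=o and Shimada~\cite{KKS}, who embedded $S$ in the even unimodular lattice of signature $(1,25)$ and obtained $h_F$ from the Leech lattice. The description of the vectors $\xi$ in Proposition~\ref{prop:count} is a small case of the theory of Leech neighbors of Borcherds~\cite{Borcherds} and Chenevier--Lannes~\cite[\S3.4]{CL}. Step~3 treats marked versions of some of the triples of octads classified by Kelsey and Rowley~\cite{KR}. We use no result of~\cite{Shimada} or~\cite{KKS}.

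Section~\ref{sec:NS} proves (i) apart from the role of the Leech lattice. Section~\ref{sec:Fermat} deals with that and with (ii) and (iii). Section~\ref{sec:proof} proves the theorem, and Section~\ref{sec:list} contains the list.

\medskip
\noindent{\bf Notation.}
We write $(\,,)$ for positive-definite forms, with $x^2=(x,x)$, and $\ip{\,}{}$ for the forms of hyperbolic lattices and their sublattices. A \emph{root} has norm $2$ in the first case and $-2$ in the second. The group generated by the reflections in the roots of a lattice $M$ is $W(M)$.

\section{The N\'eron--Severi lattice of $X$}\label{sec:NS}

We use the following standard facts.
\begin{itemize}
\item[(K1)] The lattice $S$ is even of signature $(1,21)$, and its discriminant form $S^\vee/S$ is the anisotropic plane over $\F_5$~\cite{Ogus1}. The orthogonal group of this plane is dihedral of order $12$. The group $\mathrm O(S)$ maps onto it, and $S$ is unique in its genus~\cite[Theorem 1.14.2]{Nikulin}.
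\item[(K2)] Let $G$ be the group of isometries of $S$ that preserve the positive cone and act on $S^\vee/S$ by a rotation. The nef cone is a fundamental domain for $W(S)$, and $\Aut(X)$ is its stabilizer in $G$. Thus $G=W(S)\rtimes\Aut(X)$. This is the Torelli theorem of Ogus~\cite{Ogus1,Ogus2}, since the period of $X$ is one of the two isotropic lines in $(S^\vee/S)\otimes\F_{25}$.
\item[(K3)] A nef class $h$ of norm $2$ is a polarization unless $h=2e+r$ with $e$ and $r$ effective, $e\neq0$ isotropic and $r$ a root. For a polarization $h$, the type $\mathrm{RT}$ is that of the root system of $h^\perp$~\cite{SD}.
\end{itemize}

\begin{lemma}\label{lem:easy}
{\rm(1)} Every nef class $h$ of norm $2$ with $\ip h{h_F}\le5$ is a polarization.

{\rm(2)} The isometry $v\mapsto\bar v$ acts on $S^\vee/S$ by a reflection.
\end{lemma}

\begin{proof}
(1) If $e$ is isotropic and $\ip e{h_F}$ is $1$ or $2$, then $h_F-2e$ or $h_F-e$ is a root orthogonal to the ample class $h_F$, which is impossible. Hence $\ip{2e+r}{h_F}\ge7$ in (K3).

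(2) Otherwise it is induced by an element of $\Aut(X,h_F)$, by (K2). The tangent lines at the $126$ points of the Fermat sextic over $\F_{25}$ split in $X$ into smooth rational curves, which are determined by their classes. So a projective transformation acts on these points as the Frobenius does. It fixes the six $\F_5$-points of the conic $x^2+y^2+z^2=0$, and is therefore the identity, a contradiction.
\end{proof}

A \emph{Niemeier lattice} is an even unimodular positive-definite lattice of rank $24$.

\begin{definition}
A \emph{triple} $\tau=(N;a,b,c)$ consists of a Niemeier lattice $N$ and three vectors with
$$a^2=b^2=c^2=4,\qquad (a,b)=(b,c)=(c,a)=-1.$$
We put $s:=a+b+c$, so that $s^2=6$ and $(s,a)=(s,b)=(s,c)=2$. Two triples are \emph{equivalent} if they are isometric after a cyclic permutation of $a,b,c$. The \emph{conjugate} of $\tau$ is $(N;a,c,b)$. Let $\mathrm O(\tau)$ be the group of isometries of $N$ that induce an even permutation of $a,b,c$. Let $W(\tau)$ be the Weyl group of the roots orthogonal to $a,b,c$, and put $\aut(\tau):=\mathrm O(\tau)/W(\tau)$.
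\end{definition}

Given $\tau$, we equip $L(\tau):=N\oplus\Z^2$ with the even unimodular form
$$\ip{(x,m,n)}{(x',m',n')}=mn'+m'n-(x,x').$$
Put $z:=(0,0,1)$, and $\hat k:=(k,0,1)$ for $k=a,b,c$. For $p\in N$ put
$$r_p:=(p,\,1,\,p^2/2-1),\qquad\text{so that}\qquad \ip{r_p}{r_{p'}}=(p-p')^2/2-2 .$$
The vectors $r_0,\hat a,\hat b,\hat c$ span a negative-definite lattice $R$ of determinant $25$, whose Gram matrix does not depend on $\tau$. It contains
$$r_s=r_0+\hat a+\hat b+\hat c\qquad\text{and the root}\qquad \rho:=-r_0-r_s=(-s,-2,-1).$$
The group $R^\vee/R$ is generated by $(\hat a-\hat b)/5$ and $(\hat b-\hat c)/5$, with the anisotropic form $-\frac25(i^2-ij+j^2)$. In particular $R$ is primitive in $L(\tau)$. The permutations of $a,b,c$ act on $R$ and fix $r_0$ and $\rho$. Up to sign, the rotations of $R^\vee/R$ are the even permutations and the reflections are the odd ones. Finally,
\begin{equation}\label{eq:S}
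R^\perp=\{\,(y,d,d)\mid (y,a)=(y,b)=(y,c)=d\,\}\;\ni\;h_\tau:=z-\rho=(s,2,2),
\end{equation}
where $\ip{h_\tau}{h_\tau}=2$ and $\ip{(y,d,d)}{h_\tau}=d$.

By (K1) we can glue $S$ and $R$ to an even unimodular lattice $L$, and we fix such a gluing. Let $h\in S$ have norm $2$. Then $z:=h+\rho$ is isotropic and orthogonal to $\hat a,\hat b,\hat c$, and $\ip z{r_0}=1$. The orthogonal complement of $\{z,r_0\}$ in $L$, with the sign of the form reversed, is therefore a Niemeier lattice $N_h$. We obtain a triple
$$\tau_h:=(N_h;\ \hat a-z,\ \hat b-z,\ \hat c-z)$$
and an identification $L=L(\tau_h)$ under which $(S,h)$ is the pair~\eqref{eq:S}.

\begin{proposition}\label{prop:dict}
The map $h\mapsto\tau_h$ induces a bijection from the $\Aut(X)$-orbits of nef classes of norm $2$ to the equivalence classes of triples. It is compatible with conjugation. The root system of $h^\perp\subset S$ is that of $\{a,b,c\}^\perp\subset N_h$, and $|\Aut(X,h)|=2\,|\aut(\tau_h)|$.
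\end{proposition}

\begin{proof}
By (K2), these orbits correspond to the $G$-orbits of vectors of norm $2$ in the positive cone. Let $h,h'$ be such vectors, and let $\pi$ be a permutation of $a,b,c$. An isometry $N_h\to N_{h'}$ inducing $\pi$ is the same thing as an isometry of $L$ that acts on $R$ by $\pi$ and sends $h+\rho$ to $h'+\rho$. This in turn is the same as an isometry of $S$ that sends $h$ to $h'$ and acts on $S^\vee/S$ by $\pi$. The involution $\iota_h\colon v\mapsto\ip vh h-v$ fixes $h$ and acts on $S^\vee/S$ by $-1$. Hence $h'\in Gh$ if and only if $\tau_h$ and $\tau_{h'}$ are equivalent, and the stabilizer of $h$ in $G$ is $\{1,\iota_h\}\times\mathrm O(\tau_h)$. Lemma~\ref{lem:easy}(2) gives the assertion on conjugation in the same way.

For any triple $\tau$, (K1) gives an isometry $L(\tau)\to L$ that is the identity on $R$. After composing with the reflection in $h_\tau$ if necessary, it takes $h_\tau$ into the positive cone. This proves surjectivity. The assertion on roots is the case $d=0$ of~\eqref{eq:S}. For nef $h$, (K2) shows that the stabilizer of $h$ in $G$ is also $W(\tau_h)\rtimes\Aut(X,h)$, which gives the last assertion.
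\end{proof}

\section{Fermat vectors}\label{sec:Fermat}

A primitive isotropic vector $w\in L$ is \emph{of Leech type} if $w^\perp/\Z w$ has no roots. We recall some classical results.
\begin{itemize}
\item[(N1)] The only Niemeier lattice without roots is the Leech lattice $\Lambda$. Any other has $24\eta$ roots, where $\eta$ is its Coxeter number, and these satisfy $\sum_r(r,x)(r,y)=2\eta\,(x,y)$. Those with roots but no subsystem $A_3$ are $N(A_1^{24})$ and $N(A_2^{12})$, with $\eta=2$ and $3$~\cite[Chapters 16, 18]{CS}.
\item[(N2)] If $\xi$ is a Weyl vector of a Niemeier lattice with roots, then $(\xi,\eta,\eta+1)$ is of Leech type~\cite{Borcherds}.
\item[(N3)] If $w$ is of Leech type, the roots $r$ with $\ip rw=1$ are the simple roots of a chamber of $W(L)$. Hence $W(L)$ is transitive on the vectors of Leech type in the closure of a positive cone~\cite[Chapter 27]{CS}.
\item[(N4)] The group $\mathrm O(\Lambda)$ is transitive on ordered pairs of vectors of norm $4$ with product $-1$. The stabilizer is the McLaughlin group, which has order $898128000$ and no element of order $21$~\cite[Chapter 10]{CS}, \cite{Atlas}.
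\item[(N5)] If $s\in\Lambda$ has norm $6$, there are $552$ vectors $p\in\Lambda$ with $p^2=(p-s)^2=4$, and the vectors $p-s/2$ form a spherical $5$-design in $s^\perp$~\cite{DGS}.
\end{itemize}

We use the following coordinates. The lattice $N(A_1^{24})$ consists of the $x\in\Z^{24}$ that reduce modulo $2$ to a word of the binary Golay code, with $(x,y)=\frac12\sum x_iy_i$. Its orthogonal group is $\{\pm1\}^{24}\rtimes M_{24}$, and its Weyl vectors are the $(\pm1^{24})$.

Let $\omega=e^{2\pi i/3}$. The lattice $N(A_2^{12})$ consists of the $x\in\Z[\omega]^{12}$ that reduce modulo $\sqrt{-3}$ to a word of the ternary Golay code, with $(x,y)=\frac23\sum\re(x_i\bar y_i)$. Its orthogonal group is $\mathfrak S_3^{12}\rtimes2.M_{12}$, where $\mathfrak S_3$ is generated by multiplication by $\omega$ and complex conjugation. An entry with $|x_i|^2=3$ is a root, and the Weyl vectors are the vectors all of whose entries are roots.

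We call the elements of the orbit $Gh_F$ \emph{Fermat vectors}.

\begin{lemma}\label{lem:Leech}
A vector $v$ of norm $2$ in the positive cone of $S$ is a Fermat vector if and only if $N_v\cong\Lambda$, that is, if and only if $v+\rho$ is of Leech type.
\end{lemma}

\begin{proof}
Let $\tau=(N;a,b,c)$ be the triple of $h_F$. Since $h_F$ is ample, no root of $N$ is orthogonal to all of $a,b,c$. Suppose that $N$ has roots. By (N1), the sum of $(r,a)^2+(r,b)^2+(r,c)^2$ over the $24\eta$ roots is $24\eta$. So every root is orthogonal to two of $a,b,c$, contrary to $\sum_r(r,a)(r,b)=-2\eta$. Thus $N=\Lambda$.

It remains to show that all triples in $\Lambda$ are isometric. The group $\mathrm O(\tau)$ has index $2$ in $\Aut(X,h_F)$. So it has order $378000$ and, like $\mathrm{PGU}_3(\F_{25})$, an element of order $21$. By (N4), the subgroup fixing $a,b,c$ is proper, hence of order $126000$. The orbit of $c$ under the stabilizer of $a$ and $b$ therefore has $898128000/126000=7128$ elements.

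In the usual coordinates of $\Lambda$, with form $\frac18\sum x_iy_i$, take $a=(4,4,0^{22})$ and $b=(-3,1,1^{22})$. The minimal vectors having product $-1$ with both are
$$
\begin{array}{llcll}
(-2,0\mid(-2)^7,0^{15}):&176,&&(0,-2\mid(-2)^5,2^2,0^{15}):&176\cdot21,\\
(1,-3\mid(-1)^{12},1^{10}):&616,&&(-1,-1\mid(-1)^{14},-3,1^7):&330\cdot8 .
\end{array}
$$
Here $176$ octads contain one given point and miss another, while $616$ dodecads and $330$ octads miss both. The total is $7128$, so these vectors form one orbit.
\end{proof}

For a triple $\tau$, let $\E(\tau)$ be the set of nef classes $h$ of norm $2$ with $\ip h{h_F}\le5$ and $\tau_h$ equivalent to $\tau$. By Lemma~\ref{lem:easy}(1) and Proposition~\ref{prop:dict}, the non-empty sets $\E(\tau)$ are the classes of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:count}
Let $\tau=(N;a,b,c)$ with $N\not\cong\Lambda$. Then
\begin{equation}\label{eq:count}
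|\E(\tau)|=378000\;n(\tau)/|\aut(\tau)|,
\end{equation}
where $n(\tau)$ is the number of $W(\tau)$-orbits of vectors $\xi\in N$ that satisfy
\begin{equation}\label{eq:xi}
(\xi,a)=(\xi,b)=(\xi,c)=m
\end{equation}
and are of one of the following kinds.
\begin{itemize}
\item[(i)] $N=N(A_2^{12})$, $m=3$, and $\xi$ is a Weyl vector.
\item[(ii)] $N=N(A_1^{24})$, $m=2$, and $\xi$ is a Weyl vector.
\item[(iii)] $N=N(A_1^{24})$, $m=3$, $\xi$ has shape $(\pm5,\pm1^{23})$ or $(\pm2^8,\pm1^{16})$, and there is no $p\in N$ with
\begin{equation}\label{eq:bad}
p^2=4,\qquad(p,\xi)=8,\qquad(p,a)=(p,b)=(p,c)=1 .
\end{equation}
\end{itemize}
In particular, $\E(\tau)$ is empty for the other $21$ Niemeier lattices with roots.
\end{proposition}

\begin{proof}
Write $\tau=\tau_h$ with $h$ nef. Let $n$ be the number of nef Fermat vectors $v$ with $\ip vh\le5$. Consider the pairs $(h',v)$ with $h'\in\Aut(X)h$, $v\in\Aut(X)h_F$ and $\ip{h'}v\le5$. Count their $\Aut(X)$-orbits, each weighted by the reciprocal of the order of its stabilizer. Fixing $v$ or fixing $h'$, we get
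$$|\E(\tau)|/|\Aut(X,h_F)|=n/|\Aut(X,h)|.$$
So we must show that $n=n(\tau)$.

Let $v\ne h$ be a vector of norm $2$ in the positive cone, and put $m:=\ip vh-2$, which is positive. By~\eqref{eq:S} we have $v+\rho=(\xi,m,m+1)$, where $\xi$ satisfies~\eqref{eq:xi} and $\xi^2=2m(m+1)$. Every such $\xi$ comes from a unique $v$.

Suppose that $v$ is a Fermat vector and $m\le3$. No root $r\in N$ has $(\xi,r)=jm$ with $j\in\Z$, since $(r,0,j)$ would be a root orthogonal to $v+\rho$. A subsystem $A_l$ thus gives $l+1$ distinct residues modulo $m$. So $(N,m)$ is as in (i), (ii) or (iii). In (i), no entry of $\xi$ is $0$ or a unit, and $\sum|\xi_i|^2=36$. In (ii), all entries are odd and $\sum\xi_i^2=24$. In (iii), the entries are prime to $3$, the number of even entries is $0$ or at least $8$, and $\sum\xi_i^2=48$. This gives the stated shapes.

Conversely, these shapes give vectors of Leech type. In (i) and (ii) this is (N2). In (iii) we have $\xi=\xi_0+3p$ with $\xi_0=(\pm1^{24})$ and $p\in N$. The vector $(\xi_0,3,2)$ is of Leech type because $(\xi_0,2,3)$ is, and it is sent to $(\xi,3,4)$ by the isometry
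$$(x,i,j)\mapsto(x+ip,\ i,\ j+(x,p)+ip^2/2).$$

Fermat vectors lie in the interiors of chambers of $W(S)$, and $W(\tau)$ permutes the chambers containing $h$ simply transitively. Hence $n$ is the number of $W(\tau)$-orbits of the Fermat vectors $v$ found above for which no root $r\in S$ has $\ip rh>0>\ip rv$. If such a root exists, the reflection of $v$ in it is a Fermat vector of smaller degree $\ip vh+\ip rh\ip rv$. This is possible only in case (iii), with $\ip rh=1$ and $\ip rv=-1$. By~\eqref{eq:S}, such roots are exactly the $(p,1,1)$ with $p$ as in~\eqref{eq:bad}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The letter $k$ runs through $a,b,c$. In the two Golay lattices we regard a triple as a matrix with \emph{columns} $\mathbf v_i=(a_i,b_i,c_i)$. We put
$$e_a:=(0,1,-1),\qquad e_b:=(-1,0,1),\qquad e_c:=(1,-1,0).$$
Their only relation is $e_a+e_b+e_c=0$. To count their signed sums we use variables with $T_aT_bT_c=1$, and put
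$$\beta_k:=T_k+T_k^{-1},\qquad\beta^u:=\beta_a^{u_a}\beta_b^{u_b}\beta_c^{u_c}.$$
The constant term of $\prod_k\bigl(\sum_jp_{k,j}T_k^j\bigr)$ is $\sum_jp_{a,j}\,p_{b,j}\,p_{c,j}$.

\subsection{Step 1: the Leech lattice}

By Lemma~\ref{lem:Leech}, $\Lambda$ gives one class $\E_0$, consisting of the nef Fermat vectors $v$ with $\ip v{h_F}\le5$. We work in $L=L(\tau_{h_F})$. By (N3), the $r_p$ are simple roots, and $v+\rho=g(z)$ for some $g\in W(L)$. As for any Weyl vector, $v-h_F=g(z)-z$ is the sum of the set $I$ of positive roots that are negative on $g(z)$. The vector $v$ is nef if and only if $I\cap S=\emptyset$.

The heights of the roots in $I$ add up to $\ip v{h_F}-2\le3$. So either $I$ consists of at most three mutually orthogonal simple roots, or $I=\{r,r+r'\}$ with $r,r'$ simple and $\ip r{r'}=1$. The roots $r_0,r_s$ have product $1$ with $v+\rho$, so they are not in $I$. They are orthogonal to $v-h_F$, distinct simple roots have non-negative products, and $\ip{r_0}{r_s}=1$. Hence $r'\ne r_0,r_s$, and every simple root $r_p$ involved is orthogonal to $r_0$ and $r_s$. This means that $\pi:=p-s/2$ belongs to the design $\Pi$ of (N5).

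We have $\Pi=-\Pi$, $\pi^2=5/2$ and $\ip{r_p}{r_{p'}}=\frac12-(\pi,\pi')$. It follows that for $\pi'\ne\pm\pi$ the number
$$\chi(\pi,\pi'):=\tfrac12+(\pi,\pi')$$
is $1$ if $r_p\perp r_{p'}$, and is $0$ otherwise. Note that $\chi(\pi,-\pi)=-2$. The three integers $(\pi,k)=(p,k)-1=-\ip{r_p}{\hat k}$ have sum $0$. They lie in $\{0,\pm1\}$, since $(p,k)\le2$ and $\Pi=-\Pi$. Thus the projection $\pr\pi$ to the plane spanned by $a-b$ and $b-c$ is either $0$ or a vertex of the regular hexagon $\pm(a-b)/5$, $\pm(b-c)/5$, $\pm(c-a)/5$, whose vertices have norm $2/5$.

A combination of these $r_p$ lies in $S$ exactly when the same combination of the $\pr\pi$ vanishes. In particular $2r+r'\in S$ forces $r\in S$, and then $v$ is not nef. So the elements of $\E_0\setminus\{h_F\}$ correspond to the orthogonal pairs of roots lying over opposite vertices, and the orthogonal triples lying over alternate vertices.

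The characteristic function of the fiber $\Pi_\delta$ over a vertex $\delta$ is a cubic polynomial in $\pr\pi$. Since $\Pi$ is a $5$-design, the six fibers have equal size, and the moments of degree at most $2$ of $\pi^\circ:=\pi-\pr\pi$ over $\Pi_\delta$ are $\mathrm O(21)$-invariant. From $6\,|\Pi_\delta|\cdot\frac25=552\cdot\frac52\cdot\frac2{23}$ and $(\pi^\circ)^2=\frac{21}{10}$ we get
$$|\Pi_\delta|=50,\qquad\sum_{\Pi_\delta}\pi^\circ=0,\qquad\sum_{\Pi_\delta}(\pi^\circ,y)(\pi^\circ,y')=5\,(y,y')\quad(y,y'\perp a,b,c).$$
Summing $\chi$, we see that a root over $\delta$ is orthogonal to $50(\frac12-\frac25)+2=7$ roots over $-\delta$, and to $50(\frac12-\frac15)=15$ roots over a vertex at angle $120^\circ$. An orthogonal pair of the latter kind has $(\pi_1^\circ,\pi_2^\circ)=\frac7{10}$. The number of ways to complete it over the third vertex is
$$\sum_\pi\chi(\pi,\pi_1)\chi(\pi,\pi_2)=50\cdot(\tfrac3{10})^2+5\cdot\tfrac7{10}=8.$$
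Therefore $|\E_0|=1+3\cdot50\cdot7+2\cdot50\cdot15\cdot8=13051$.

\subsection{Step 2: the triples in $N(A_1^{24})$}

We determine the columns of the triples with $n(\tau)>0$, and compute $n(\tau)$. Each zero column contributes $A_1$ to $\mathrm{RT}$, and passing to $W(\tau)$-orbits means ignoring the signs of $\xi$ at these columns.

A vector of norm $4$ is a signed octad or has shape $(\pm2^2)$. At most one of $a,b,c$ has the second shape, because two such vectors have even product. If it is $a$, the two columns in its support are, up to sign,
\begin{equation}\label{eq:two}
(2,-1,0),\ (2,0,-1)\qquad\text{or}\qquad(2,-1,-1),\ (2,0,0).
\end{equation}
We change signs so that all $s_i\ge0$. Then $s$ has shape $(1^{12})$, $(2,1^8)$ or $(2^3)$, and the last is excluded by $(\xi,s)=3m$. Let $A,B,C$ be the supports of $a,b,c$. Let $u_k$ be the number of columns $\pm e_k$. Let $t_a,t_b,t_c$ be the numbers of columns $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$, and let $t$ be their sum.

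\smallskip
\emph{Case I: $s=(1^{12})$, supported on a dodecad $D$.}
Suppose that $A,B,C$ are octads. The equation $(b,c)=-1$ reads
\begin{equation}\label{eq:u}
u_a=2+t_a-t_b-t_c,\qquad\text{whence}\qquad|B\cap C|=2+2t_a,
\end{equation}
and similarly for the other letters. Since $u_b+u_c=4-2t_a\ge0$ and two octads never meet in six points, each $t_k$ is $0$ or $1$. This gives four patterns $\mathrm I_{t_at_bt_c}$ up to permutation, with $6+t$ zero columns. If instead $a$ has shape $(\pm2^2)$, the first alternative in~\eqref{eq:two} holds, $u=(2,0,0)$, and there are $10$ zero columns. We call this pattern $\mathrm I'$.

For $m=2$ we must have $\xi=1$ on $D$, and~\eqref{eq:xi} becomes $\sum_{i\notin D}\xi_i\mathbf v_i=0$. The contribution to $n(\tau)$ is the constant term of $\beta^u$. For $\mathrm I_{000},\mathrm I_{100},\mathrm I_{011},\mathrm I_{111},\mathrm I'$ it is $10,6,4,2,2$.

Let $m=3$. An octad meets $D$ in at most six points. So $(\xi,s)=9$ forces $\xi=\varepsilon+p$, where $\varepsilon=(\pm1^{24})$ is $1$ on $D$, and $p$ is the restriction of $\varepsilon$ to an octad, with $(p,s)=3$. As $\varepsilon-2p$ has entries $\pm1$, we have $|3-3(p,k)|=|(\varepsilon-2p,k)|\le4$, so $(p,k)\in\{0,1,2\}$. The values $(1,1,1)$ are exactly what~\eqref{eq:bad} excludes. Hence, after renaming $a,b,c$ for the moment, the products of $p$ with $a,b,c$ are $2,1,0$ and those of $\varepsilon$ are $1,2,3$. The latter condition means
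\begin{equation}\label{eq:eps}
\textstyle\sum_{i\notin D}\varepsilon_i\mathbf v_i=2e_b .
\end{equation}

Fix such an $\varepsilon$, and change signs outside $D$ so that $\varepsilon=(1^{24})$. We count the octads $p$. The vector $a$ is $1$ on a set $A^+$ of five points and $-1$ on a set $A^-$ of three points, and $c$ has a single entry $-1$. The condition $(p,a)=2$ selects the $20$ octads that meet $A$ in four points of $A^+$. For these we have $(p,c)\ge0$, $(p,b)\ge-1$ and $(p,s)\le3$. So $(p,b)\in\{0,\pm1\}$, and we want those with $(p,b)=1$.

Among these $20$ octads, a point of $A^+$ lies in $16$ and a point outside $A$ lies in $5$. A pair of such points lies in $12$, $4$ or $1$, according as two, one or none of them is in $A^+$. Put $\alpha:=\sum_{A^+}b_i$. Then $\sum_{A^-}b_i=\alpha+2$ and $\sum_{i\notin A}b_i=2-2\alpha$, so
\begin{align*}
\textstyle2\sum_p(p,b)&=16\alpha+5(2-2\alpha),\\
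\textstyle4\sum_p(p,b)^2&=\textstyle12\alpha^2+8\alpha(2-2\alpha)+(2-2\alpha)^2+4\bigl(8-\sum_{A^-}b_i^2\bigr).
\end{align*}
The number of octads we want is therefore
$$\tfrac12\sum_p\bigl((p,b)^2+(p,b)\bigr)=2+\tfrac12\sum_{i\in A^-}b_i(5-b_i).$$

For $\mathrm I'$ there are two choices of $\varepsilon$. In both, the vector $(2^2)$ plays the role of $b$, and the number is $5$. The contribution is $10$. For the other patterns the number is $8-2j$, where $j$ counts the terms equal to $e_b$ in~\eqref{eq:eps}. Summing over the solutions of~\eqref{eq:eps} gives
$$\mu_b:=\sum_j(8-2j)\binom{u_b}{j}\binom{u_a}{j-1+\frac{u_a-u_b}2}\binom{u_c}{j-1+\frac{u_c-u_b}2}.$$
The six namings together contribute $2(\mu_a+\mu_b+\mu_c)$. For $\mathrm I_{000},\mathrm I_{100},\mathrm I_{011},\mathrm I_{111}$ this is
$$2(28+28+28),\qquad2(14+18+18),\qquad2(8+8+8),\qquad2(6+6+6).$$

\smallskip
\emph{Case II: $s=(2,1^8)$.}
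Here $(\xi,s)=3m$ forces $m=3$, and $\xi$ is $(5,1^8)$ or $(1,2^8)$ on the support of $s$. The map $\xi\mapsto3s-\xi$ interchanges the two kinds. Nothing is excluded by~\eqref{eq:bad}: for $p^2=4$, the equation $(p,\xi)=8$ is impossible for the first kind and implies $(p,s)=4$ for the second. Let $*$ be the position with $s_*=2$. For the first kind, \eqref{eq:xi} reads
\begin{equation}\label{eq:II}
\textstyle\sum_{s_i=0}\xi_i\mathbf v_i=(2,2,2)-3\mathbf v_* .
\end{equation}
Under the two alternatives of~\eqref{eq:two}, the first coordinate would give $0=2$ or $\pm2=-4$. So $A,B,C$ are octads, and we may assume $\mathbf v_*=(0,1,1)$. The right side of~\eqref{eq:II} is then $e_c-e_b$.

The analogues of~\eqref{eq:u} for $u_b$ and $u_c$ still hold, while $u_a=3+t_a-t_b-t_c$ and $|B\cap C|=4+2t_a$. Equation~\eqref{eq:II} requires $u_b+u_c=4-2t_a>0$, so $t_a=0$. As before, $t_b,t_c\le1$. Up to interchanging $b$ and $c$ we get the patterns $\mathrm{II}_{000},\mathrm{II}_{010},\mathrm{II}_{011}$, with $8+t$ zero columns. The coefficient of $T_c/T_b$ in $\beta^u$ is $12,7,4$, so $n(\tau)=24,14,8$.

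\subsection{Step 3: the action of $M_{24}$}

We show that the ordered triples of each pattern, taken up to sign changes, form one non-empty $M_{24}$-orbit, and we find the order of the stabilizer.

For $\mathrm I'$, such a triple is a pair of octads with $|B\cap C|=2$, a point of $B\setminus C$ and a point of $C\setminus B$. These pairs of octads form one orbit. The stabilizer is $\mathfrak S_6$, acting on the two hexads in its two inequivalent ways~\cite[Chapter 10]{CS}. It is transitive on the $36$ pairs of points, with stabilizer of order $20$.

For the other patterns, such a triple consists of the octads $A,B,C$, an ordering of the $t$ points of $A\cap B\cap C$, and in Case II a point $*\in(B\cap C)\setminus A$. We use the hexacode description of the Golay code~\cite[Chapter 11]{CS}. The group $M_{24}$ is transitive on sextets. Identify each tetrad of a sextet with $\F_4$. The stabilizer is $2^6{:}3{\cdot}\mathfrak S_6$, of order $138240$. The hexacode $2^6$ acts by translations, the subgroup $3$ acts by scalars, and odd permutations of the tetrads act conjugate-linearly. Any three entries determine a hexacode word. The octads that are not unions of tetrads form two orbits.
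\begin{itemize}
\item There are $384$ \emph{odd} octads. One of them consists of the non-zero points of one tetrad and the zeros of the other five. Its stabilizer is $3{\cdot}\mathfrak S_5$, of order $360$.
\item There are $360$ \emph{even} octads, eight for each word $w$ of weight $4$. They meet the $i$th tetrad in a coset of $\{0,w_i\}$ if $w_i\ne0$, subject to one parity condition, and miss the other two tetrads. The stabilizer has order $384$ and induces $\mathfrak S_4\times\mathfrak S_2$ on the tetrads. The kernel consists of eight translations; it contains $w$ and is transitive on each missed tetrad. An element that interchanges only the two missed tetrads acts on each of the other four as a transposition.
\end{itemize}

Except in $\mathrm I_{000}$, two of $A,B,C$ meet in four points, and in Case II we take these to be $B,C$. Write them as $K_1\cup K_2$ and $K_1\cup K_3$, for tetrads $K_i$ of a sextet. Let $O$ be the third octad. Given the sextet and $O$, it remains to choose $K_1,K_2,K_3$ and the distinguished points, all of which lie in $K_1$. By the description above, the stabilizer of $O$ is transitive on these choices.
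$$
\begin{array}{c|ccc|ccc}
&\mathrm I_{100}&\mathrm I_{111}&\mathrm{II}_{010}&\mathrm I_{011}&\mathrm{II}_{000}&\mathrm{II}_{011}\\\hline
|O\cap K_i|&1,1,1&3,1,1&1,1,3&2,2,0&0,2,2&2,2,2\\
\text{choices}&60&20\cdot6&20\cdot3&24\cdot2&24\cdot4&24\cdot4\\
\text{stabilizer}&6&3&6&8&4&4
\end{array}
$$

For $\mathrm I_{000}$, use the sextet containing $K_1=A\setminus(B\cup C)$ and $K_2=A\setminus K_1$. Then $B$ and $C$ are even octads that miss $K_1$ and meet $K_2$ in complementary pairs. Their words vanish on $K_1$ and agree on $K_2$, and $|B\cap C|=2$ means that the words are distinct. So their second zeros are at distinct tetrads $K_3,K_4$, and they differ on $K_5$ and on $K_6$. The group $3{\cdot}\mathfrak S_6$ is transitive on the $360\cdot3$ choices of $K_1,\dots,K_4$ and the common entry. Each choice leaves $8\cdot4$ pairs $(B,C)$. A translation fixing such a pair vanishes on $K_5,K_6$ and has at most two possible entries on $K_2$. So the $64$ translations are transitive on the $32$ pairs, and the stabilizer has order $138240/(1080\cdot32)=4$.

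Each pattern is thus a single orbit. Hence $|\aut(\tau)|$ is the order just found, multiplied by $3$ for the cyclically symmetric patterns $\mathrm I_{000}$ and $\mathrm I_{111}$. A class is self-conjugate exactly when a transposition preserves its pattern, which fails only for $\mathrm{II}_{010}$. This proves Table~\ref{tab:binary}.

\subsection{Step 4: the triples in $N(A_2^{12})$}

Suppose that $n(\tau)>0$. For a root $\xi_i$, the integer $\frac23\re(\xi_i\bar s_i)$ is at most $|s_i|^2$, with equality only if $s_i$ is $0$ or a unit. Since $(\xi,s)=9=\sum|s_i|^2$, the vector $s$ consists of nine units. The group $2.M_{12}$ is transitive on the $440$ words of weight $9$, so we may assume $s=(1^9,0^3)$.

We use the familiar affine model of the ternary code. The anisotropic quadratic forms on $\F_3^2$ are, up to sign,
$$\nu:=x^2+y^2,\qquad\nu':=x^2+xy-y^2,\qquad\nu'':=x^2-xy-y^2 .$$
To a polynomial $f$ of degree at most $2$ we attach its nine values on $\F_3^2$ (the \emph{finite} entries), followed by the three coordinates of its quadratic part in the basis $\nu,\nu',\nu''$. These three coordinates have weight $1$, $2$ or $3$ for a form that is anisotropic, hyperbolic or of rank one, respectively. The affine normal forms of $f$ show that this is a $[12,6,6]$ code, hence the Golay code. The residue of $s$ is $f=1$. Its stabilizer in $2.M_{12}$ has order $432$, and so is $\mathrm{AGL}_2(\F_3)$.

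Three vectors of norm $4$ with sum $s$ form a triple if and only if each has product $2$ with $s$, that is,
\begin{equation}\label{eq:re}
\textstyle\sum_{P\in\F_3^2}\re k_P=3\qquad(k=a,b,c).
\end{equation}
A vector $k$ of norm $4$ consists of two roots or of six units. Let $f_k$ be its residue. In the first case $f_k=0$, and~\eqref{eq:re} says that both roots are finite entries equal to $1-\omega$ or $1-\bar\omega$. We call this type \ty Z.

In the second case, call the units $\omega,\bar\omega,-1$ \emph{low}. The real part of a low unit is $3/2$ less than that of a unit with the same residue that is not low. Suppose that $f_k$ takes the value $\pm1$ at $n_\pm$ points. Then~\eqref{eq:re} says that $k$ has exactly $(2n_++n_--6)/3$ low finite entries. This rules out $f_k=\ell^2-1$, and the other words of weight $6$ are as follows. Here $\ell,\ell'$ are non-constant affine functions with independent linear parts, and $q$ is a translate of an anisotropic form.
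$$
\begin{array}{c|ccccc}
\text{type}&\ty L&\ty H&\ty E&\ty F&\ty A\\\hline
f_k&1-\ell^2&\ell\ell'&q+1&q-1&\ell\\
(n_+,n_-)&(3,0)&(2,2)&(1,4)&(4,1)&(3,3)\\
\text{low entries}&0&0&0&1&1
\end{array}
$$

A finite column has sum $1$. Up to order and complex conjugation, it is one of
$$(1,0,0),\ \ (-\omega,-\bar\omega,0);\qquad(1,1,-1),\ \ (1,\omega,-\omega);$$
$$(1-\omega,\omega,0),\ \ (1-\omega,-1,-\bar\omega).$$
The first two have no low entry, and the others have exactly one. The third and fourth occur exactly at the points where $f_af_bf_c\ne0$, which we call \emph{full}. A finite column is determined up to conjugation by its residues and the positions of its low entry and its root. The last three columns have sum $0$. Up to order they are $(0,0,0)$ or a unit multiple of $(0,1,-1)$ or $(1,\omega,\bar\omega)$, and they are determined up to $\mathfrak S_3$ by their residues.

\begin{definition}
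A \emph{diagram} consists of polynomials $f_a,f_b,f_c$ of the six types above with $f_a+f_b+f_c=1$, together with a \emph{mark} $P_k\in\F_3^2$ satisfying $f_k(P_k)\ne0$ for each $f_k$ of type \ty F or \ty A. The marks must be distinct. If type \ty Z occurs, there must be two marks. Otherwise the marks must be exactly the full points.
\end{definition}

A triple gives a diagram, whose marks are the positions of its low entries. Conversely, a diagram determines the columns, with the roots of a vector of type \ty Z placed at the two marks, and the resulting vectors satisfy~\eqref{eq:re}. So diagrams correspond bijectively to triples with sum $s$, modulo the stabilizer of $s$ in $W(N)$. Equivalence of triples becomes equivalence of diagrams under affine maps and cyclic permutations. Also $|\aut(\tau)|$ is the number of affine maps that preserve the diagram up to a cyclic permutation.

\subsection{Step 5: the invariants of a diagram}

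Let $d_k$ be the number of non-real finite entries of $k$. It is $2,0,2,4$ for the types \ty Z, \ty L, \ty H, \ty E. It is $1+f_k(P_k)$ for \ty F and $3+f_k(P_k)$ for \ty A, where $f_k(P_k)=\pm1$. Every non-real finite column has exactly one real entry. The number of such columns whose real entry belongs to $k$ is therefore
$$u_k:=\tfrac12(d_a+d_b+d_c)-d_k .$$
A zero column contributes $A_2$ to $\mathrm{RT}$. A real finite column or a unit multiple of some $e_k$ contributes $A_1$. The other columns contribute nothing.

Now let $\xi$ be as in Proposition~\ref{prop:count}(i). Since $(\xi,s)=9$, each finite entry of $\xi$ is $(3\pm\sqrt{-3})/2$, and it contributes $\re k_P\pm\im k_P/\sqrt3$ to $(\xi,k)$. By~\eqref{eq:re}, the real parts add up to the required $(3,3,3)$. So the remaining contributions must cancel. Modulo $W(\tau)$, the choices of $\xi_i$ give each of the following once:
\begin{itemize}
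\item $\pm e_k/2$, for a non-real finite column whose real entry belongs to $k$;
\item $e_k,\,0,\,-e_k$, for a unit multiple of $e_k$;
\item $\pm e_a,\pm e_b,\pm e_c$, for a column of three units with sum $0$.
\end{itemize}
Attach the polynomials
$$\gamma_k:=T_k^2+1+T_k^{-2},\qquad\theta:=\textstyle\sum_k(T_k^2+T_k^{-2})=\beta_a\beta_b\beta_c-2$$
to the columns of the second and third kinds, and let $\Phi$ be their product. It depends only on the quadratic parts of the $f_k$. If $\Phi$ has $i$ factors $\gamma_k$ and $j$ factors $\theta$, we have proved
\begin{equation}\label{eq:inv}
\begin{aligned}
n(\tau)&=\text{the constant term of }\beta^u\Phi,\\
\mathrm{RT}&=(9-u_a-u_b-u_c+i)A_1+(3-i-j)A_2 .
\end{aligned}
\end{equation}
For example, $d=(2,4,4)$ and $\Phi=\gamma_b\gamma_c$ give $u=(3,1,1)$ and $\mathrm{RT}=6A_1+A_2$. The three factors of $\beta^u\Phi$ have coefficients $(1,3,3,1)$, $(1,2,2,1)$, $(1,2,2,1)$, so $n(\tau)=1+12+12+1=26$.

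\subsection{Step 6: the classification of diagrams}

We classify diagrams up to affine maps and all permutations of $a,b,c$. A diagram gives one self-conjugate class if an odd permutation takes it to an affinely equivalent diagram. Otherwise it gives two conjugate classes.

We begin with the quadratic parts $q_k$, whose sum is $0$. Record a form by its values on the four directions of $\F_3^2$, on which $\mathrm{GL}_2(\F_3)$ acts as $\mathfrak S_4$ with kernel $\pm1$. The allowed forms are $0$ and the permutations of $(0,-1,-1,-1)$, $(1,-1,0,0)$ and $(1,1,-1,-1)$. Two zero forms give Case 1 below. Two forms of rank one give Cases 2 and 3, two anisotropic forms give Cases 4, 11, 12, and two hyperbolic forms give Cases 5, 6, 8, 9, 10. Three forms of different kinds give Case 7. In the table, $\Gamma\subset\mathrm{GL}_2(\F_3)$ is the group fixing each $q_k$, and $\Sigma$ is the group of permutations of the $q_k$ that linear maps can realize.
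$$
\begin{array}{r|ccc|c|c|c}
\text{Case}&q_a&q_b&q_c&|\Gamma|&\Sigma&\Phi\\\hline
1&0&0&0&48&\mathfrak S_3&1\\
2&-x^2&-x^2&-x^2&12&\mathfrak S_3&\theta^3\\
3&\nu&-x^2&-y^2&4&(bc)&\gamma_a^2\theta\\
4&0&-\nu&\nu&8&(bc)&\gamma_a\\
5&0&-xy&xy&4&(bc)&\gamma_a^2\\
6&-y^2&y^2-xy&xy&2&(bc)&\gamma_b\gamma_c\theta\\
7&-(x-y)^2&xy&\nu&4&1&\gamma_b\gamma_c^2\\
8&xy&xy&xy&4&\mathfrak S_3&\theta^2\\
9&xy-y^2&xy+y^2&xy&2&(abc)&\gamma_a\gamma_b\gamma_c\\
10&\nu&-x^2-xy&xy-y^2&2&(bc)&\gamma_a\theta\\
11&x^2-y^2&\nu'&\nu''&2&(bc)&\gamma_b\gamma_c\\
12&\nu&\nu&\nu&8&\mathfrak S_3&\theta
\end{array}
$$
At a full point exactly one $f_k$ equals $-1$, and we \emph{label} the point by this letter $k$.

\smallskip
\emph{Case 1.} The affine maps fixing $x$ are the $18$ maps $y\mapsto\pm y+ix+j$. If $f_a=0$, we may take $(f_b,f_c)=(x,1-x)$. For $(f_b(P_b),f_c(P_c))=(1,1)$, $(1,-1)$, $(-1,-1)$ there are $9$, $9$, $6$ markings, and the $18$ maps are transitive on each set.

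If no $f_k$ is $0$, the polynomials are $(x+1,x,x)$ or $(1-x-y,x,y)$. For the first, the full points form the line $x=1$, and the $18$ maps are transitive on the six markings. For the second, the full points form a triangle labelled $a,b,c$, whose symmetries permute the $f_k$. A marking is then a permutation of the labels up to conjugacy: the identity, a transposition or a $3$-cycle. The two $3$-cycles give conjugate classes.

\smallskip
\emph{Cases 2 and 3.} In Case 2 the $f_k$ are the characteristic functions of three parallel lines. In Case 3 they are $(\nu-1,\,1-x^2,\,1-y^2)$ after a translation.

\smallskip
In the remaining cases $q_b$ and $q_c$ are non-degenerate. After a unique translation,
$$f_c(Q)=q_c(Q)+\epsilon_c,\qquad f_b(Q)=q_b(Q-P)+\epsilon_b,\qquad f_a=1-f_b-f_c,$$
where $P\in\F_3^2$, and $\epsilon_k=0,1,-1$ for the types \ty H, \ty E, \ty F. The point $P$ matters only modulo $\Gamma$, and the affine maps fixing each $f_k$ form its stabilizer $\Gamma_P$. If a linear map $g$ interchanges $q_b$ and $q_c$, the transposition $(bc)$ interchanges $\epsilon_b,\epsilon_c$ and replaces $P$ by $-g(P)$.

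\smallskip
\emph{Case 4.} If $P=0$, then $f_a$ is constant, so the types are \ty{ZFF}. The markings with $P_b=0$ form one $\Gamma$-orbit of size $4$, conjugate to the one with $P_c=0$. The other $16$ markings form two free orbits, distinguished by the scalar product $P_b\cdot P_c=\pm1$. Since $g$ changes the sign of $\nu$, these two orbits are conjugate.

For the same reason $(bc)$ interchanges the two orbits of points $P\ne0$. So we may take $P=(1,0)$, and no resulting class is self-conjugate. The group $\Gamma_P$ is generated by $y\mapsto-y$. All four choices of $\epsilon_b,\epsilon_c$ are allowed, and the labelled full points are
$$
\begin{array}{llcll}
\ty{AEE}:&(1,0)_c\,;&&\ty{AFE}:&(0,0)_a,\ (-1,0)_c\,;\\
\ty{AEF}:&(-1,\pm1)_b\,;&&\ty{AFF}:&(1,\pm1)_a,\ (0,0)_c\,.
\end{array}
$$
Modulo $\Gamma_P$ there are $1$, $2$, $1$, $3$ markings, respectively.

\smallskip
\emph{Case 5.} The only condition is $P\ne0$. There are three orbits, distinguished by $q_c(P)$, and $(bc)$ changes the sign of this value. For $P=(1,0)$ and $(1,1)$ the only full point is $(-1,-1)$, labelled $a$ and $b$ respectively.

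\smallskip
\emph{Cases 6 and 7.} The polynomial $f_b+f_c$ must be a square. In Case 6 this gives $P=0$. In Case 7 it gives $P=\pm(1,-1)$ and $\epsilon_c=-1$, with one full point, labelled $b$.

\smallskip
In Cases 8 to 12, completing the square shows that $f_a$ is a translate of $q_a+\epsilon_a$, where
$$\epsilon_a+\epsilon_b+\epsilon_c=\begin{cases}1+q_a(P)&\text{in Cases 8, 9, 12,}\\1-q_a(P)&\text{in Cases 10, 11.}\end{cases}$$

\smallskip
\emph{Cases 8 and 9.} We need $q_a(P)=-1$. In each case this is a single orbit $\{\pm P\}$, and there are no marks.

\smallskip
\emph{Case 10.} Either $P=0$ with types \ty{EHH}, or $\nu(P)=-1$ with types \ty{FHH}. The latter gives two free orbits, interchanged by $g(x,y)=(-y,x)$. For $P=(1,1)$ the full point is $(-1,1)_b$.

\smallskip
\emph{Case 11.} Here $g(x,y)=(x,-y)$. For \ty{HEE} we get $P=\pm(0,1)$. For \ty{HEF} we get $P=\pm(1,0)$, with one full point, labelled $b$. For \ty{HFF} we get $P=0$, or one of the two conjugate orbits $\pm(1,1)$ and $\pm(1,-1)$. If $P=0$, the full points $(0,\pm1)_a$ are interchanged by $\Gamma$. If $P=(1,1)$, they are $(0,-1)_a$ and $(1,1)_b$, and there are two inequivalent markings.

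\smallskip
\emph{Case 12.} The centers of $f_a,f_b,f_c$ are $-P,P,0$, and they can be permuted arbitrarily by translations and $-1$. If $P=0$, the types are \ty{FEE} up to order, with the full point $(0,0)_a$. If $P=(1,0)$, they are \ty{FFE} up to order, and the full points $(0,\pm1)_c$ are interchanged by $\Gamma_P$. If $P=(1,1)$, they are \ty{EEE} or \ty{FFF}. For \ty{FFF} the full points are the three centers, each labelled by its own letter and fixed by $\Gamma_P$. As in Case 1, the marking is the identity, a transposition or one of two conjugate $3$-cycles.

\smallskip
These are the $37$ rows of Table~\ref{tab:ternary}. The stabilizers just described give $|\aut|$, and \eqref{eq:inv} and~\eqref{eq:count} give the other invariants. Only the last row has $n(\tau)=0$.

\subsection{Step 7: conclusion}

The three lattices give $1+9+55=65$ non-empty classes. Adding the last columns of the tables, with conjugate pairs counted twice, we find that they contain
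$$13{,}051+21{,}352{,}800+125{,}580{,}000=146{,}945{,}851$$
polarizations. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The list of projective models $\E_0,\dots,\E_{64}$}\label{sec:list}

The class $\E_0$ of the Fermat model comes from the Leech lattice. It is self-conjugate, with $\mathrm{RT}=0$, $|\aut|=378000$ and $|\E_0|=13051$.

In the tables, a row with one index $i$ is a self-conjugate class $\E_i$. A row with two indices is a pair of conjugate classes, each having the stated invariants. In Table~\ref{tab:ternary}, the column ``full'' gives the labels of the full points, and $d=d_ad_bd_c$ specifies the marking.

The invariants agree with those in~\cite{Shimada}, and the indices have been chosen by matching them. This matching does not distinguish the two members of a conjugate pair. Nor does it distinguish $\{20,21\}$ from $\{22,23\}$, $\{53,54\}$ from $\{55,56\}$, or $63$ from $64$. In these places our numbering is arbitrary.

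\begin{table}[ht]
\small
$$
\begin{array}{c|c|c|c|r|r|r}
i&\text{pattern}&u_au_bu_c&\mathrm{RT}&|\aut|&n(\tau)&|\E_i|\\\hline
1&\mathrm I_{000}&222&6A_1&12&10+168&5607000\\
2&\mathrm I_{100}&311&7A_1&6&6+100&6678000\\
4&\mathrm I_{011}&022&8A_1&8&4+48&2457000\\
12&\mathrm I_{111}&111&9A_1&9&2+36&1596000\\
32&\mathrm I'&200&10A_1&20&2+10&226800\\
5&\mathrm{II}_{000}&322&8A_1&4&24&2268000\\
13,14&\mathrm{II}_{010}&231&9A_1&6&14&882000\\
33&\mathrm{II}_{011}&122&10A_1&4&8&756000
\end{array}
$$
\caption{The $9$ classes from $N(A_1^{24})$}\label{tab:binary}
\end{table}

\begin{table}[p]
\footnotesize
$$
\begin{array}{c|r|c|c|c|c|c|r|r|r}
i&\text{Case}&\text{types}&P&\text{full}&d&\mathrm{RT}&|\aut|&n(\tau)&|\E_i|\\\hline
47&1&\ty{ZAA}&&&244&4A_1+3A_2&2&6&1134000\\
57,58&1&\ty{ZAA}&&&242&5A_1+3A_2&2&4&756000\\
63&1&\ty{ZAA}&&&222&6A_1+3A_2&3&2&252000\\
46&1&\ty{AAA}&&aaa&244&4A_1+3A_2&3&6&756000\\
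64&1&\ty{AAA}&&abc&222&6A_1+3A_2&3&2&252000\\
48&1&\ty{AAA}&&abc&244&4A_1+3A_2&1&6&2268000\\
30,31&1&\ty{AAA}&&abc&444&3A_1+3A_2&3&10&1260000\\\hline
11&2&\ty{LLL}&&&000&9A_1&54&12&84000\\
49&3&\ty{FLL}&&a&000&11A_1&4&4&378000\\\hline
59,60&4&\ty{ZFF}&(0,0)&&202&8A_1+2A_2&2&2&378000\\
53,54&4&\ty{ZFF}&(0,0)&&222&7A_1+2A_2&1&4&1512000\\
9,10&4&\ty{AEE}&(1,0)&c&444&4A_1+2A_2&2&22&4158000\\
42,43&4&\ty{AFE}&(1,0)&ac&224&6A_1+2A_2&2&8&1512000\\
25,26&4&\ty{AFE}&(1,0)&ac&424&5A_1+2A_2&2&12&2268000\\
28,29&4&\ty{AEF}&(1,0)&bb&442&5A_1+2A_2&1&12&4536000\\
44,45&4&\ty{AFF}&(1,0)&aac&422&6A_1+2A_2&1&6&2268000\\
55,56&4&\ty{AFF}&(1,0)&aac&222&7A_1+2A_2&1&4&1512000\\
61,62&4&\ty{AFF}&(1,0)&aac&220&8A_1+2A_2&1&2&756000\\\hline
36&5&\ty{AHH}&(1,0)&a&222&8A_1+A_2&1&10&3780000\\
18,19&5&\ty{AHH}&(1,1)&b&422&7A_1+A_2&2&16&3024000\\
17&6&\ty{LHH}&(0,0)&&022&9A_1&2&18&3402000\\
34,35&7&\ty{LHF}&(1,-1)&b&022&10A_1&2&10&1890000\\
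6&8&\ty{HHH}&(1,-1)&&222&6A_1+A_2&6&24&1512000\\
15,16&9&\ty{HHH}&(0,1)&&222&9A_1&3&18&2268000\\
7&10&\ty{EHH}&(0,0)&&422&6A_1+A_2&2&26&4914000\\
20,21&10&\ty{FHH}&(1,1)&b&222&7A_1+A_2&1&14&5292000\\\hline
8&11&\ty{HEE}&(0,1)&&244&6A_1+A_2&1&26&9828000\\
22,23&11&\ty{HEF}&(1,0)&b&242&7A_1+A_2&1&14&5292000\\
37&11&\ty{HFF}&(0,0)&aa&222&8A_1+A_2&1&8&3024000\\
38,39&11&\ty{HFF}&(1,1)&ab&222&8A_1+A_2&1&8&3024000\\
50,51&11&\ty{HFF}&(1,1)&ab&202&9A_1+A_2&1&4&1512000\\\hline
24&12&\ty{FEE}&(0,0)&a&044&5A_1+2A_2&8&8&378000\\
27&12&\ty{FFE}&(1,0)&cc&224&5A_1+2A_2&1&10&3780000\\
3&12&\ty{EEE}&(1,1)&&444&3A_1+2A_2&6&36&2268000\\
40,41&12&\ty{FFF}&(1,1)&abc&222&6A_1+2A_2&6&6&378000\\
52&12&\ty{FFF}&(1,1)&abc&022&7A_1+2A_2&2&2&378000\\
\text{none}&12&\ty{FFF}&(1,1)&abc&000&9A_1+2A_2&6&0&0
\end{array}
$$
\caption{The $55$ classes from $N(A_2^{12})$}\label{tab:ternary}
\end{table}

\clearpage

\end{document}
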